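\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\xpi}{\overline{X_\pi}}
\newcommand{\CC}{\mathbb{C}}

\title{Toric matrix Schubert varieties via matrix multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Escobar and M\'esz\'aros showed that the nontrivial factor $Y_\pi$ of a matrix Schubert variety is toric exactly when a diagram $L'(\pi)$ is a union of hooks lying in different rows and columns. We give a short proof that works directly from the definitions: it multiplies out the matrices in the orbit $B_-\pi B_+$, and needs neither the dimension nor the equations of $Y_\pi$. We also give a brief independent proof that the moment polytope of $\mathbb{P}(Y_\pi)$ has a regular triangulation realizing a subword complex.
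\end{abstract}

\maketitle

\section{Introduction}

In this paper we give an elementary proof of the classification of toric matrix Schubert varieties. The matrix Schubert variety $\xpi$ of a permutation $\pi$ goes back to Fulton \cite{Ful}. It is the product of an affine space and a variety $Y_\pi$, on which a torus acts by rescaling rows and columns. In \cite[Theorem 3.4]{EM} Escobar and M\'esz\'aros proved that this action has a dense orbit if and only if a certain set of boxes $L'(\pi)$ is a union of hooks, no two of which meet the same row or column.

Their proof is a comparison of dimensions. Fulton's dimension formula and essential set theorem give $\dim Y_\pi=|L'(\pi)|$. A general orbit has the dimension of the moment cone, which they obtain from a triangulation of a root polytope. One must then decide when the two numbers agree. Portakal \cite[Theorem 3.2]{Por} shortened the second step by reading the dimension of the cone from a bipartite graph, and this method was taken further in \cite{DEP,EMe} to study the codimension of a general orbit. By a different route, through reduced Gr\"obner bases, Stelzer \cite[Theorem 1.6]{Ste} showed that the ideal of $\xpi$ is binomial if and only if $\pi$ avoids $1243$ and $2143$. These are the permutations whose rank function is at most $1$ on the Rothe diagram; see Reifegerste \cite{Rei} and \cite[Section 5]{Ste}.

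We take this rank condition from \cite{Rei,Ste} and connect it to the torus action in a single step. If $A$ is lower triangular and $B$ is upper triangular, then each entry of $A\pi B$ is a sum with one term for every $1$ of $\pi$ to its north-west. When the rank condition holds, each coordinate of $Y_\pi$ has just one term, and the formula parametrizes a torus orbit. When it fails, $Y_\pi$ projects onto the space of all $2\times 2$ matrices, which has no dense orbit. Fulton's theorems, moment cones, graphs and Gr\"obner bases all drop out, and no dimension is computed.

The paper proceeds in three steps. Section \ref{sec:schub} defines $Y_\pi$ and records the formula for $A\pi B$. Section \ref{sec:toric} proves the classification, Theorem \ref{thm:toric}, which is our main purpose. Section \ref{sec:sub}, which is independent of Section \ref{sec:toric}, uses classical arguments to recover the companion results of \cite{EM} on the noncrossing alternating triangulation and its subword complex.

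\section{Matrix Schubert varieties}\label{sec:schub}

In this section we recall the objects of \cite{EM} and parametrize a dense subset of $Y_\pi$.

\subsection{Background on diagrams and the variety $Y_\pi$}
We identify $\pi\in S_n$ with the matrix that has a $1$ in each box $(\pi(j),j)$ and zeros elsewhere, and we call these $n$ boxes the \textbf{dots}. Write $(a,b)\le(i,j)$ if $a\le i$ and $b\le j$. The \textbf{rank function} $r_\pi(i,j)$ counts the dots $(a,b)\le(i,j)$.

\begin{definition}
Each dot \textbf{crosses out} its own box and all boxes due south or due east of it. The boxes that survive form the \textbf{Rothe diagram} $D(\pi)$. Let $NW(\pi)$ be the Young diagram of all boxes that are $\le$ some box of $D(\pi)$, and let $dom(\pi)\subset D(\pi)$ be the set of boxes where $r_\pi=0$. Put
\[
L(\pi)=NW(\pi)-dom(\pi),\qquad L'(\pi)=L(\pi)-D(\pi)=NW(\pi)-D(\pi).
\]
\end{definition}

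Adjacent boxes of $D(\pi)$ have the same rank, so $dom(\pi)$, when nonempty, is the component of $(1,1)$ in $D(\pi)$, as in \cite{EM}. A \textbf{hook} consists of a box, called its corner, and two possibly empty runs of consecutive boxes extending east and south from it. Figure \ref{fig:ex} shows two examples of these diagrams.

\begin{definition}
Let $B_-$ and $B_+$ be the groups of invertible lower and upper triangular complex $n\times n$ matrices. The \textbf{matrix Schubert variety} $\xpi$ is the Zariski closure of $B_-\pi B_+$ in $\CC^{n\times n}$, and $Y_\pi\subset\CC^{L(\pi)}$ is its image under the projection to the entries in $L(\pi)$.
\end{definition}

The torus $T^{2n}=(\CC^*)^n\times(\CC^*)^n$ acts on $\xpi$ and on $Y_\pi$: the element $(s,t)$ multiplies the entry $(i,j)$ by $s_it_j^{-1}$. Scalars act trivially, and the quotient $T^{2n-1}$ by them has the same orbits. Following \cite{EM}, we call $Y_\pi$ \textbf{toric} if one of these orbits is dense. (Every $Y_\pi$ is known to be normal, so requiring normality would define the same class.)

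\begin{figure}[h]
\centering
\begin{tikzpicture}[x=0.55cm,y=-0.55cm]
\fill[gray!15] (0,1) rectangle (3,3) (0,3) rectangle (2,4);
\fill[gray!50] (0,1) rectangle (3,2) (0,2) rectangle (1,4);
\draw (0,0) rectangle (5,5);
\foreach \a/\b in {2/1,5/2,4/3,1/4,3/5}
  \draw (5,\a-0.5)--(\b-0.5,\a-0.5) node {$\bullet$}--(\b-0.5,5);
\end{tikzpicture}
\hspace{2cm}
\begin{tikzpicture}[x=0.55cm,y=-0.55cm]
\fill[gray!50] (1,0) rectangle (3,1) (0,1) rectangle (3,3);
\fill[gray!15] (2,2) rectangle (3,3);
\draw (0,0) rectangle (4,4);
\foreach \a/\b in {2/1,1/2,4/3,3/4}
  \draw (4,\a-0.5)--(\b-0.5,\a-0.5) node {$\bullet$}--(\b-0.5,4);
\draw[very thick] (1,1) rectangle (3,3);
\end{tikzpicture}
\caption{The permutations $[25413]$ and $[2143]$, with $L(\pi)$ shaded and $L'(\pi)$ in the darker shade. The first falls under Lemma \ref{lem:one}. The second falls under Lemma \ref{lem:two}, and the square $S$ used there is outlined.}\label{fig:ex}
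\end{figure}

\subsection{Parametrizing $Y_\pi$}
Let $U$ be the vector space of pairs $(A,B)$ of $n\times n$ matrices with $A$ lower triangular and $B$ upper triangular, singular matrices included. Since $A_{ia}=0$ for $a>i$ and $B_{bj}=0$ for $b>j$, we have
\begin{equation}\label{eq:product}
(A\pi B)_{ij}=\sum_{\text{dots }(a,b)\le(i,j)}A_{ia}B_{bj}.
\end{equation}
Let $\varphi(A,B)$ be the restriction of $A\pi B$ to $L(\pi)$. Every nonempty Zariski open subset of $U$, and in particular $B_-\times B_+$, is dense in $U$. By continuity, \emph{$\varphi$ maps $U$ into $Y_\pi$, and it maps every nonempty open subset of $U$ onto a dense subset of $Y_\pi$.}

\section{Characterizing the toric $Y_\pi$}\label{sec:toric}

In this section we split the permutations into two classes, according to whether some box of $D(\pi)$ has two dots to its north-west. In each class we decide both the hook condition and the existence of a dense orbit. Call a collection of hooks \textbf{separated} if no two of them meet the same row or column. Separated hooks are in particular disjoint.

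\begin{lemma}\label{lem:one}
If $r_\pi\le1$ on $D(\pi)$, then $L'(\pi)$ is a union of separated hooks and $Y_\pi$ is toric.
\end{lemma}

\begin{proof}
Since $r_\pi$ is weakly increasing, it equals $1$ on $L(\pi)$. Thus every box of $L(\pi)$ has exactly one dot weakly to its north-west, which we call \emph{its dot}. Two boxes of $L(\pi)$ in the same row or column are comparable under $\le$, so they have the same dot.

For a dot $d$, let $H_d$ be the set of boxes of $NW(\pi)$ crossed out by $d$. The union of these sets is $L'(\pi)$. As $NW(\pi)$ is a Young diagram, $H_d$ is either empty or a hook with corner $d$. All boxes of $H_d$ have $d$ as their dot, so these hooks are separated.

By the first paragraph, the dot of $(i,j)\in L(\pi)$ is determined by $i$ alone, and also by $j$ alone. We may therefore write it as $(a(i),b(j))$, and \eqref{eq:product} becomes
\[
\varphi(A,B)_{ij}=A_{i,a(i)}\,B_{b(j),j}\qquad\text{for all }(i,j)\in L(\pi).
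\]
The first factor depends only on the row and the second only on the column. On the nonempty open subset of $U$ where all these factors are nonzero, $\varphi$ therefore takes its values in the torus orbit of the all-ones array. This orbit contains a dense subset of the torus-stable set $Y_\pi$, so it is a dense orbit of $Y_\pi$.
\end{proof}

\begin{lemma}\label{lem:two}
If $r_\pi(i,j)\ge2$ for some $(i,j)\in D(\pi)$, then $L'(\pi)$ is not a union of separated hooks and $Y_\pi$ is not toric.
\end{lemma}

\begin{proof}
Choose distinct dots $(a,b),(a',b')\le(i,j)$. Neither of them crosses out $(i,j)$, so $a,a'<i$ and $b,b'<j$.

The four boxes $(a,b)$, $(a,j)$, $(a',j)$, $(a',b')$ lie in $NW(\pi)$ and are crossed out, so they lie in $L'(\pi)$. Each shares a row or a column with the next. If $L'(\pi)$ were a union of separated hooks, one hook would contain all four. It would then have two boxes in row $a$ and two in row $a'\ne a$, which no hook does.

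The square $S=\{i-1,i\}\times\{j-1,j\}$ lies in $L(\pi)$, because its boxes lie between $(a,b)$ and $(i,j)$. Let $B$ be the upper triangular matrix with $B_{b,j-1}=B_{b',j}=1$ and all other entries zero. By \eqref{eq:product}, the restriction of $\varphi(A,B)$ to $S$ is
\[
\begin{pmatrix}A_{i-1,a}&A_{i-1,a'}\\ A_{i,a}&A_{i,a'}\end{pmatrix}.
\]
These four entries of $A$ are on or below the diagonal, so they can be chosen freely. Hence the projection $Y_\pi\to\CC^S$ is onto, and a dense orbit in $Y_\pi$ would project to a dense orbit of $2\times2$ matrices under rescaling of rows and columns. There is no such orbit, since the nonconstant rational function $z_{11}z_{22}/(z_{12}z_{21})$ is invariant.
\end{proof}

The two lemmas together give the classification.

\begin{theorem}[{\cite[Theorem 3.4]{EM}}]\label{thm:toric}
Let $\pi\in S_n$. The variety $Y_\pi$ is toric for the action of $T^{2n-1}$ if and only if $L'(\pi)$ is a disjoint union of hooks, no two of which meet the same row or column.
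\end{theorem}

\begin{proof}
If $r_\pi\le1$ on $D(\pi)$, both conditions hold by Lemma \ref{lem:one}. Otherwise both fail by Lemma \ref{lem:two}.
\end{proof}

We also recover the description by patterns that follows from \cite{Rei,Ste}.

\begin{corollary}
The variety $Y_\pi$ is toric if and only if $\pi$ avoids $1243$ and $2143$.
\end{corollary}

\begin{proof}
The boxes of $D(\pi)$ are the $(\pi(l),k)$ with $k<l$ and $\pi(k)>\pi(l)$. The rank of such a box counts the $h<k$ with $\pi(h)<\pi(l)$. Two such indices, followed by $k$ and $l$, are precisely an occurrence of $1243$ or $2143$.
\end{proof}

\section{On the moment polytope and its subword complex}\label{sec:sub}

In this section we reprove \cite[Proposition 3.1 and Theorem 4.2]{EM}. Let $\pi$ be any permutation for which $L=L(\pi)$ is nonempty. We use only that $L$ is a \textbf{skew shape}: if $u\le v\le w$ and $u,w\in L$, then $v\in L$.

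\subsection{Triangulating the moment polytope}
Let $x_1,\dots,x_n,y_1,\dots,y_n$ be the standard basis of $\mathbb{R}^{2n}$. For $F\subset L$ put $\Phi_F=\mathrm{ConvHull}(x_i-y_j\mid(i,j)\in F)$, so that $\Phi_L$ is the \textbf{moment polytope} $\Phi(\mathbb{P}(Y_\pi))$ of \cite{EM}. Two boxes $(i,j)$ and $(i',j')$ \textbf{cross} if $i<i'$ and $j<j'$, and $F$ is \textbf{noncrossing} if it contains no such pair.

The following triangulation also appears in \cite{BFLR}. Our heights agree with those proposed in \cite{EM} up to scaling and a linear function, and the proof is the corner rule for transportation problems; see Hoffman \cite{Hof}.

\begin{proposition}\label{prop:regular}
The polytopes $\Phi_F$ with $F\subset L$ noncrossing are the simplices of a regular triangulation of $\Phi_L$.
\end{proposition}

\begin{proof}
Lift $x_i-y_j$ to height $-ij$. Write $z\in\Phi_L$ as a convex combination $\sum m_{ij}(x_i-y_j)$ over $L$. Fixing $z$ amounts to fixing the row and column sums of $m$. Call $m$ \emph{optimal} if it maximizes the height $-\sum ij\,m_{ij}$ for these sums. If boxes $(i,j)$ and $(i',j')$ of the support of $m$ cross, then moving a small mass $\varepsilon$ from each of them to $(i,j'),(i',j)\in L$ preserves $z$ and raises the height by $\varepsilon(i'-i)(j'-j)$. So every optimal $m$ has noncrossing support.

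A nonnegative array with noncrossing support is determined by its row and column sums. Indeed, let $i$ be its last nonzero row and $j$ its first nonzero column. The support cannot contain both a box due north and a box due east of $(i,j)$, so $m_{ij}$ is the smaller of the sums of row $i$ and column $j$. Replace this entry by $0$ and induct on the number of nonzero rows and columns.

Thus each $z$ has exactly one expression with noncrossing support, and this is its only optimal expression. The first fact says that the noncrossing sets give a triangulation. The second says that $F$ lifts into an upper face of the lifted polytope exactly when it is noncrossing, so the triangulation is regular.
\end{proof}

View the boxes as edges of a bipartite graph with vertices drawn in the order $x_n,\dots,x_1,y_n,\dots,y_1$. Crossing boxes become crossing edges, and full-dimensional simplices become maximal spanning forests. So this is the \textbf{noncrossing alternating triangulation} of \cite{EM}.

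A \textbf{diagonal} of $L$ is a nonempty set of the form $\{(i,j)\in L\mid i-j=k\}$. A noncrossing set meets each diagonal at most once, and the \textbf{rim} $R=\{(i,j)\in L\mid(i+1,j+1)\notin L\}$ is noncrossing and meets them all. Since a triangulation of a polytope is pure, its facets are the noncrossing sets with exactly one box on each diagonal.

\subsection{Realizing the subword complex}
Let $c$ be the last column of $L$, and label the box $(i,j)$ by the adjacent transposition $s_{c+i-j}$ of a sufficiently large symmetric group. For $E\subset L$, let $Q(E)$ be the word of labels of $E$, with the rows read from bottom to top and each row from right to left. Let $p(\pi)$ be the product of $Q(L-R)$. In \cite[Section 4]{EM} the word $Q(L)$ and the permutation $p(\pi)$ are described in the mirror image of $L$. The \textbf{subword complex} $\Delta(Q(L),p(\pi))$ of Knutson and Miller \cite{KM} has as its facets the sets $F\subset L$ for which $Q(L-F)$ is a reduced word for $p(\pi)$.

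We use the word property of Tits \cite[Theorem 3.3.1]{BB}: any word can be made reduced by commutations, braid moves $s_ks_{k+1}s_k\leftrightarrow s_{k+1}s_ks_{k+1}$ and deletions of factors $s_ks_k$, and any two reduced words for a permutation are related by commutations and braid moves. The first step below is the familiar link between skew shapes and $321$-avoiding permutations \cite{BJS}.

\begin{theorem}[{\cite[Theorem 4.2]{EM}}]
The triangulation of Proposition \ref{prop:regular} geometrically realizes $\Delta(Q(L),p(\pi))$.
\end{theorem}

\begin{proof}
The set $L-R$ is the intersection of $L$ with a translate of $L$, so it is a skew shape. Hence successive occurrences of $s_k$ in $Q(L-R)$ come from boxes $(i+1,j+1)$ and $(i,j)$, and between them we read $s_{k+1}$ at $(i+1,j)$ and $s_{k-1}$ at $(i,j+1)$. Commutations leave both letters in between, so no braid move or deletion ever applies. The reduced words for $p(\pi)$ are therefore the words obtained from $Q(L-R)$ by commutations. These are exactly the words having the same restriction as $Q(L-R)$ to every pair of letters $\{s_k,s_{k+1}\}$: if two words have the same restrictions, the first letter of one can be commuted to the front of the other, and we induct.

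It follows that a facet of the subword complex, like $R$, has exactly one box on each diagonal. Let $F$ be any set with this property. We must show that $Q(L-F)$ is a reduced word for $p(\pi)$ if and only if $F$ is noncrossing.

Two adjacent diagonals of $L$ form a zigzag strip, whose word alternates between two letters. Deleting two consecutive letters from this word always gives the same result. Deleting two nonconsecutive letters gives a different result, as one sees at the first deleted position. The two boxes of $R$ in the strip are consecutive. So $Q(L-F)$ is a reduced word for $p(\pi)$ if and only if
\begin{equation}\label{eq:path}
\text{the boxes of $F$ on any two adjacent diagonals share a side.}
\end{equation}
Nonconsecutive boxes of a strip cross, so a noncrossing $F$ satisfies \eqref{eq:path}. Conversely, suppose that $u,v\in F$ cross. The rectangle they span lies in $L$, so no diagonal between theirs is missing from $L$. Condition \eqref{eq:path} would then lead from one of $u,v$ to the other by south and west steps, which is impossible for crossing boxes.
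\end{proof}

\end{document}
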